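\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Necessary and Sufficient Conditions for Dynamical Symmetry\\ in Disordered Hubbard Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Yu, Sun and Zhai showed that an antiunitary symmetry of the single-particle Hamiltonian makes the dynamics of repulsive and attractive Hubbard models symmetric. In this letter we determine when such a symmetry is necessary. We allow any connected lattice, any magnetic fluxes, and a bounded random potential with arbitrary correlations. For bosons, the averaged dynamics of Fock states is symmetric if and only if the antiunitary symmetry holds statistically. One nonzero interaction strength and an arbitrarily short time interval already force this condition. For fermions the condition is necessary in the absence of disorder, but some disorder ensembles violate it and still have an exact dynamical symmetry. Three examples give exact criteria, for both bosons and fermions, on lattices with flux, in the Anderson--Hubbard model and in the Aubry--Andr\'e model.
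\end{abstract}

\maketitle

The Hubbard model describes particles that hop on a lattice and interact when they meet on a site~\cite{Hubbard,Fisher}. We consider $\hat H=\hat H_0+\hat V$ with the single-particle term
\begin{equation}
\hat H_0=\sum_{i,j,\sigma}T_{ij}\hat c^\dag_{i\sigma}\hat c_{j\sigma}+\sum_{i,\sigma}v_i\hat n_{i\sigma}.
\end{equation}
For spinless bosons and for spin-1/2 fermions, respectively,
\begin{equation}
\hat V=U\sum_i\hat n_i(\hat n_i-1),\qquad \hat V=U\sum_i\hat n_{i\uparrow}\hat n_{i\downarrow}.
\end{equation}
We write $g$ for the energy of a pair on one site, so $g=2U$ for bosons and $g=U$ for fermions. The matrix $T$ is Hermitian, with bounded entries and zero diagonal, and its nonzero entries define the bonds. The lattice is any connected graph, finite or infinite, with bounded coordination number. The potentials $v_i$ are uniformly bounded real random variables with any joint distribution. A nonrandom potential is a special case.

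Cold atom experiments can prepare a Fock state $|a\rangle$, with occupation numbers $a_i$ (or $a_{i\sigma}$), and record the occupations after a time $t$. The outcomes are described by
\begin{equation}
P_U(a\to b;t)=\E\,|\langle b|e^{-i\hat Ht}|a\rangle|^2,
\end{equation}
where $\E$ is the average over the potential and the particle number is finite. Several experiments have revealed a ``dynamical symmetry'' that relates $+U$ to $-U$, or consequences of it~\cite{Munich2012,Munich2015,Harvard2017}. The existing theory falls into three groups.

\textbf{Bipartite lattices}: Mosseri~\cite{Mosseri} and Schneider \textit{et al.}~\cite{Munich2012} derived the symmetry for real hopping between two sublattices. Ref.~\cite{Mosseri} also considers random potentials whose distribution is symmetric about zero.

\textbf{Antiunitary symmetry}: Yu, Sun and Zhai~\cite{YSZ} assume an antiunitary operator $\hat S$ that anticommutes with $\hat H_0$ and commutes with $\hat V$. If $\hat S$ preserves the initial state and $\hat S^{-1}\hat O\hat S=\pm\hat O$, they obtain $\langle O(t)\rangle_{+U}=\pm\langle O(t)\rangle_{-U}$. In all their examples, $\hat S$ is a product of time reversal, a gauge transformation and a permutation of the sites.

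\textbf{Extensions}: The argument has been adapted to anyons~\cite{Liu}, spin and charge dynamics~\cite{Zhai}, dissipative models~\cite{Zheng} and tilted chains~\cite{Scherg}. Initial states that reveal the sign of $U$ are studied in Ref.~\cite{Beggi}.

These theorems give sufficient conditions. They leave open whether a model without such an $\hat S$ can have the dynamical symmetry. With disorder the question is harder, because the asymmetries of different samples can cancel. The closest results we know in the converse direction concern time-symmetric walks of one particle~\cite{Lu} and the retrieval of an ensemble of commuting Hamiltonians from its averaged dynamics~\cite{Chen}. The main result of this letter is a converse for interacting particles, together with a limit to its validity.

Let $\tau$ be a permutation of the sites, and let $\tau a$ be the configuration obtained by moving the particles of $a$ from each site $i$ to $\tau(i)$. We say that the dynamical symmetry holds if
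\begin{equation}\label{DS}
P_{+U}(a\to b;t)=P_{-U}(\tau a\to\tau b;t)\quad\text{for all }a,b .
\end{equation}

\textbf{Theorem.} Consider the following conditions.

(i) There are real phases $\chi_i$ such that
\begin{equation}
T_{\tau(i)\tau(j)}=-e^{i(\chi_i-\chi_j)}T_{ij}^* .
\end{equation}

(ii) The two families $(v_{\tau(i)}-v_{\tau(j)})_{i,j}$ and $(v_j-v_i)_{i,j}$ have the same joint distribution.

Then the following statements hold.

(a) For both bosons and fermions, (i) and (ii) imply Eq.~(\ref{DS}) for all $U$ and $t$.

(b) For bosons, if Eq.~(\ref{DS}) holds for one $U\neq0$ on some open time interval, then (i) and (ii) hold.

(c) For fermions, the same hypothesis implies (i), and the two families in (ii) have the same means. In particular, (i) and (ii) are necessary when the potential is not random.

(d) Take any finite lattice with at least four sites that satisfies (i) with $\tau=\mathrm{id}$. There is a distribution of $v$ for which fermions obey Eq.~(\ref{DS}) with $\tau=\mathrm{id}$ for all $U$ and $t$, although (ii) fails for every permutation. The same is true for bosons if Eq.~(\ref{DS}) is required only up to a fixed particle number.

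Conditions (i) and (ii) say that $\hat S^{-1}\hat H_0\hat S$ has the same \emph{distribution} as $-\hat H_0$, up to a multiple of the particle number, for an $\hat S$ of the form used in the examples of Ref.~\cite{YSZ}. This is a statistical symmetry in the sense of Refs.~\cite{Fulga,Erpelding}, and no individual sample needs to have it. Part (a) is the averaged form of the known argument~\cite{Mosseri,YSZ}. The new statements are (b)--(d).

\textit{Proof of the Theorem.} Define a partner model by
\begin{equation}\label{partner}
T'_{ij}=-T^*_{\tau(i)\tau(j)},\qquad v'_i=-v_{\tau(i)} .
\end{equation}
In the Fock basis, the complex conjugate of $e^{-i\hat Ht}$ is the evolution generated by $-\hat H^*$. Hence, in each sample, the probability of $\tau a\to\tau b$ in the model $(T,v,-U)$ equals that of $a\to b$ in the model $(T',v',+U)$. Condition (i) says that $T'$ is gauge equivalent to $T$. Condition (ii) says that $v'$ and $v$ have the same distribution up to a uniform shift. Gauge transformations and uniform shifts leave the probabilities unchanged, which proves (a).

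For (b) and (c), we take any two ensembles $(T,v)$ and $(T',v')$ with the same $P_U$ at one $U\ne0$, and compare them in four steps. At fixed particle number $\hat H$ is bounded, so $P_U$ is analytic in $t$. Equality on an interval therefore gives equality at all times.

\textit{Step 1: Hopping strengths.} One particle moves from $j$ to $i\neq j$ with probability $|T_{ij}|^2t^2+O(t^3)$. Thus $|T_{ij}|=|T'_{ij}|$.

\textit{Step 2: Fluxes.} Label the sites of a cycle without chords by $0,1,\dots,\ell-1$ (mod $\ell$), with $\ell\ge3$, and let $z=\prod_iT_{i+1,i}$. For fermions, $\hat c_i$ and $\hat n_i$ refer to spin up in Steps 2 and 3. We expand
\begin{equation}
\langle a|\hat n_0(t)|a\rangle=\sum_K\frac{(it)^K}{K!}F_K(a),
\end{equation}
where $F_K=\langle a|[\hat H,\cdots[\hat H,\hat n_0]\cdots]|a\rangle$ contains $K$ commutators. Each $F_K$ is a polynomial in finitely many occupation numbers, taken to be multilinear for fermions. The coefficients of $\E F_K$ are fixed by $P_U$.

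Split each $\hat H$ into its individual hopping, potential and interaction terms, and call an ordered choice of $K$ terms a word. A word that contributes to $F_K$ has three properties. First, its hops form a connected graph containing site $0$, and its value depends only on the occupations of that graph. Second, for each site and spin, as many hops enter as leave. Third, with $N_V$ interaction terms its degree in $a$ is at most $N_V+1$. This is because only an interaction term can raise the degree in $\hat c,\hat c^\dag$, and it does so by at most two.

For $\epsilon=0,1$ we extract from $F_{2\ell-2+\epsilon}$ the coefficient of
\begin{equation}
M_\epsilon=\begin{cases}a_1^{1+\epsilon}a_2\cdots a_{\ell-1}&\text{(bosons)},\\[2pt]
a_{1\uparrow}a_{1\downarrow}^{\epsilon}\,a_{2\downarrow}\cdots a_{\ell-1,\downarrow}&\text{(fermions)}.\end{cases}
\end{equation}
A contributing word needs $N_V\ge\ell-2+\epsilon$, which leaves at most $\ell$ other terms. Each of the $\ell$ sites needs an incoming and an outgoing hop. So the word has exactly $\ell$ hops, no potential term, and the minimal $N_V$. The hops are connected and the cycle has no chord, so they go once around the cycle. For fermions they all have the same spin. This spin is up, since otherwise every term commutes with $\hat n_{0\uparrow}$.

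Because $N_V$ is minimal, we need only the terms of highest degree, for which the ordering of boson operators is irrelevant. Consider the direction $i\to i+1$. The commutators with a hop and with an interaction term act by the product rule, with
\begin{equation}
\begin{aligned}
\hat c^\dag_i&\mapsto T_{i+1,i}\,\hat c^\dag_{i+1},&\hat c_{i+1}&\mapsto-T_{i+1,i}\,\hat c_i,\\
\hat c^\dag_i&\mapsto g\tilde n_i\hat c^\dag_i,&\hat c_i&\mapsto-g\tilde n_i\hat c_i,
\end{aligned}
\end{equation}
respectively. Here $\tilde n_i=\hat n_i$ for bosons and $\tilde n_i=\hat n_{i\downarrow}$ for fermions.

We start from $\hat c_0^\dag\hat c_0$. Until the last hop acts, the operator is a multiple of $\hat c^\dag_r\hat c_s\prod_i\tilde n_i^{e_i}$, and the bonds used so far form an arc from $s$ through $0$ to $r$. Call $r$ the head and $s$ the tail. Each nonzero commutator is a move of one end. It either inserts $g\tilde n$ at that end or carries the end across the next bond. Head moves have sign $+$ and tail moves have sign $-$. A hop away from site $i$ also has a positive weight, which is $e_i+1$ for bosons and $1$ for fermions. The last hop can be made by either end. It joins the ends on a site $p$ and produces a factor $\hat n_p$, after which further interaction terms give zero.

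For $M_0$ we need $1\le p\le\ell-1$, and $p=1$ for fermions. There is one interaction on every site other than $0$ and $p$. The tail therefore makes $2(\ell-p)-1$ moves, so every sequence of moves has sign $-$.

For $M_1$ there is an additional interaction on site $1$. If it is a head move, the sign is again $-$. It is a tail move in just one sequence, in which $p=1$ and the head moves last. There are $\binom{2\ell-2}{2}>1$ other sequences with $p=1$, all with the same absolute weight as this one. The total is again negative.

The opposite direction contributes $(-1)^K$ times the complex conjugate. The coefficient of $M_\epsilon$ is thus
\begin{equation}
-A_\epsilon\,g^{\ell-2+\epsilon}\left[z+(-1)^\epsilon z^*\right],\qquad A_\epsilon>0,
\end{equation}
where $A_\epsilon$ depends only on $\ell$ and the particle statistics. Since $g\neq0$, we get $z=z'$. The phases $T'_{ij}/T_{ij}$ then multiply to one around every cycle without chords. Splitting along chords extends this to every cycle, so these phases are a pure gauge. This proves (i), and from now on we take $T'=T$.

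\textit{Step 3: Mean potential for fermions.} For a bond $(0,1)$, consider the coefficient of $a_{1\uparrow}a_{1\downarrow}$ in $F_4$. A contributing word that contains a potential term also contains one interaction term and two spin-up hops across this bond. The hops must come first and last. With $\hat Y=T_{10}\hat c^\dag_1\hat c_0$, the first three commutators give
\begin{equation}
\left[v_1-v_0+U(\hat n_{1\downarrow}-\hat n_{0\downarrow})\right]^2(\hat Y-\hat Y^\dag).
\end{equation}
The last one replaces $\hat Y-\hat Y^\dag$ by $2|T_{10}|^2(\hat n_0-\hat n_1)$. The coefficient is therefore $-4U|T_{10}|^2(v_1-v_0)$ plus a function of $T$ and $U$. Hence $\E(v_1-v_0)=\E(v'_1-v'_0)$ on every bond, which proves (c).

\textit{Step 4: Full distribution for bosons.} The idea is that highly occupied sites perform Bloch oscillations in Fock space, whose frequencies probe many linear combinations of the potentials.

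Bounded random variables are determined by their joint moments. Suppose that some moment of the potential differences is not the same for $v$ and $v'$, and let $k\ge1$ be the lowest order at which this happens. Choose a finite connected set $B$ that contains the sites of one such moment. For $\xi\in\mathbb R^B$ define
\begin{equation}
\Lambda(\xi)=\E(\xi\cdot v)^k-\E(\xi\cdot v')^k .
\end{equation}
Powers of linear forms span the homogeneous polynomials. Hence $\Lambda$ is not identically zero on $X=\{\xi:\sum_i\xi_i=0\}$. We will derive a contradiction.

Let $a$ be supported in $B$, and let $E_a=\langle a|\hat H|a\rangle$. Expand $\langle a|(\hat H-E_a)^K|a\rangle$ in closed paths in Fock space. On such a path, each step $n\to n+1$ of an occupation number is matched by a step $n+1\to n$. The square roots in the hopping elements thus pair into one factor $(a_i+\text{integer})$ per hop. The product vanishes for a path that would reach a negative occupation, so this expression is valid for all $a$. A diagonal step at the configuration $a+m$ gives
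\begin{equation}
E_{a+m}-E_a=(v+ga)\cdot m+U\sum_im_i(m_i-1).
\end{equation}
It follows that the coefficient $R_K(a,v)$ of $t^K$ in the return probability $|\langle a|e^{-i\hat Ht}|a\rangle|^2$ is a polynomial in $a$ and the potential differences, of total degree at most $K$.

To obtain the part of degree $K$, we drop the paths that leave $B$, the integer offsets and the term $U\sum_im_i(m_i-1)$. What remains is the path expansion of
\begin{equation}
\hat h=\omega\cdot\hat m+\sum_{i,j\in B}T_{ij}\sqrt{a_ia_j}\,e^{i(\varphi_i-\varphi_j)},\qquad \hat m=-i\nabla_\varphi,
\end{equation}
at $\omega=v+ga$. This operator acts on functions of the angles $\varphi_i$, and the initial state is $m=0$. Let $\mathcal R(t;a,\omega)$ be its return probability. The Dyson series shows that $\mathcal R$ is entire in $t$ and $\omega$.

The polynomial $\E R_K(a,v)-\E R_K(a,v')$ vanishes at all nonnegative integers $a_i$, so it vanishes identically. Take its part of degree $K-k$ in $a$. Only terms of degree at most $k$ in the potential occur there, and those of degree below $k$ cancel by the choice of $k$. Those of degree $k$ come from the Taylor expansion of $\mathcal R$ about $\omega=ga$. Summing over $K$, we find
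\begin{equation}\label{killed}
\Lambda(\nabla_\omega)\,\mathcal R(t;a,\omega)\big|_{\omega=ga}=0
\end{equation}
for all $t$ and all real $a_i>0$.

For distinct $\omega_i$, the operator $\hat h$ is a Wannier--Stark ladder. Indeed $\hat h=e^{-iG}(\omega\cdot\hat m)e^{iG}$, with the real function
\begin{equation}
G(\varphi)=\sum_{i\ne j\in B}\frac{T_{ij}\sqrt{a_ia_j}}{i(\omega_i-\omega_j)}e^{i(\varphi_i-\varphi_j)} .
\end{equation}
Let $w_m\ge0$ be the squared moduli of the Fourier coefficients of $e^{iG}$. They and their $\omega$ derivatives decay faster than any power of $|m|$, and
\begin{equation}
\mathcal R=\sum_{m,m'}w_mw_{m'}e^{-i\omega\cdot(m-m')t}.
\end{equation}
The term of order $t^k$ in Eq.~(\ref{killed}) arises when all derivatives act on the exponential. Therefore
\begin{equation}
\sum_{m,m'}w_mw_{m'}\Lambda(m-m')e^{-iga\cdot(m-m')t}=O(1/t)
\end{equation}
as $t\to\infty$. Choose the $a_i$ linearly independent over the rationals, so that different vectors $m-m'$ have different frequencies. A long-time average isolates each frequency and shows that its coefficient is zero. Since $w_m\geq0$, we obtain
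\begin{equation}\label{square}
\sum_{m,m'}w_mw_{m'}\Lambda(m-m')^2=0 .
\end{equation}
By continuity this holds for all distinct positive $a_i$.

Now put $a_i=N+\alpha_i$ with fixed distinct $\alpha_i$, and let $N\to\infty$. Then $G/N$ converges with all its derivatives to
\begin{equation}
G_\infty(\varphi)=\sum_{i\ne j\in B}\frac{T_{ij}\,e^{i(\varphi_i-\varphi_j)}}{ig(\alpha_i-\alpha_j)} .
\end{equation}
For any polynomial $\Phi$, with normalized integrals over the angles,
\begin{align}
\sum_mw_m\Phi(m/N)&=\int e^{-iG}\,\Phi(-i\nabla_\varphi/N)\,e^{iG}d\varphi\nonumber\\
&\to\int\Phi(\nabla G_\infty)\,d\varphi .
\end{align}
Dividing Eq.~(\ref{square}) by $N^{2k}$ and taking the limit gives a vanishing integral of a square. Hence
\begin{equation}\label{grad}
\Lambda\big(\nabla G_\infty(\varphi)-\nabla G_\infty(\varphi')\big)=0\quad\text{for all }\varphi,\varphi' .
\end{equation}

The map $\nabla G_\infty$ takes values in $X$. Its Jacobian is the Laplacian of the graph $B$ with bond weights $\kappa_{ij}e^{i(\varphi_i-\varphi_j)}+\kappa_{ij}^*e^{-i(\varphi_i-\varphi_j)}$, where $\kappa_{ij}\ne0$. By Kirchhoff's matrix-tree theorem, a principal minor of order $|B|-1$ is the sum over spanning trees of the products of these weights.

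Continue this minor to $\varphi=i\lambda\eta$, with $\eta$ real and the numbers $|\eta_i-\eta_j|$ nonzero and distinct on different bonds. As $\lambda\to+\infty$, the term of each tree behaves as a nonzero constant times $\exp(\lambda\sum_{\rm tree}|\eta_i-\eta_j|)$. A connected graph with distinct bond weights has a unique maximal spanning tree, so one term dominates. The minor is thus a nonzero trigonometric polynomial, and it is nonzero at some real $\varphi$.

The image of $\nabla G_\infty$ therefore contains an open subset of $X$. By Eq.~(\ref{grad}), $\Lambda$ vanishes on an open subset of $X$, and hence on all of $X$. This contradiction proves (b).

\textit{Step 5: The exceptional ensembles.} For (d) we use a dimension count of the kind introduced by Lipshitz for $D$-finite series~\cite{Lipshitz}. On a lattice of $L\ge4$ sites, restrict $v$ to the hyperplane $\sum_iv_i=0$, whose dimension is $L-1\ge3$. For fermions, or for bosons with bounded particle number, the superoperator $\mathcal L=[\hat H,\,\cdot\,]$ is a $D\times D$ matrix that is affine in $(v,U)$. Let $f=\det(\lambda-\mathcal L)$. We look for real polynomials $p_\alpha(v)$, not all zero, such that
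\begin{equation}\label{count}
\sum_{|\alpha|\le K}p_\alpha(v)\,f^{K+1}\partial_v^\alpha(\lambda-\mathcal L)^{-1}=0
\end{equation}
identically in $\lambda$, $U$ and $v$. Here $\alpha$ is a multi-index.

The entries of $f^{K+1}\partial_v^\alpha(\lambda-\mathcal L)^{-1}$ are polynomials in $(\lambda,U,v)$, of degree at most $(K+1)D$ in $(\lambda,U)$. Equate to zero the real and imaginary parts of the coefficient of each monomial in $\lambda$ and $U$. This gives $O(K^2)$ homogeneous linear equations over the field of real rational functions of $v$, in more than $K^3/6$ unknowns. For large $K$ there is a nonzero solution, and we can clear its denominators. A contour integral of Eq.~(\ref{count}), divided by $f^{K+1}$, then shows that $\mathcal D=\sum_\alpha p_\alpha\partial_v^\alpha$ annihilates $e^{-i\mathcal Lt}$ for all $U$ and $t$.

The $2\,L!$ linear maps $v_i\mapsto\pm v_{\tau(i)}$ of the hyperplane are distinct. We can therefore choose a small ball $\Omega$ whose images under them are disjoint. Since $\mathcal D$ is not zero on $\Omega$, there is a smooth real function $\psi$ with compact support in $\Omega$ such that $\nu=\mathcal D^\dag\psi\ne0$. Integration by parts gives
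\begin{equation}
\int\nu(v)\,e^{-i\mathcal Lt}\,dv=0\quad\text{for all }U,t .
\end{equation}
Setting $t=0$ shows that the positive and negative parts $\nu_\pm$ of $\nu$ have the same integral, which we normalize to one. The probability densities $\nu_+$ and $\nu_-$ then give the same averaged transition probabilities, which we call $P^0_U$.

By (i) and Eq.~(\ref{partner}), the samples $(-v,U)$ and $(v,-U)$ have the same probabilities. The density
\begin{equation}
\mu(v)=\tfrac12\left[\nu_+(v)+\nu_-(-v)\right]
\end{equation}
thus gives $P_U=(P^0_U+P^0_{-U})/2$, which is even in $U$. Condition (ii) would require $\mu$ to be invariant under $v_i\mapsto-v_{\tau(i)}$. For $\tau\neq\mathrm{id}$ this is excluded by the choice of $\Omega$. For $\tau=\mathrm{id}$ it would mean $\nu_+=\nu_-$, which is false. This completes the proof.

We remark that Steps 1, 2 and 4 do not use the relation (\ref{partner}) between the two ensembles. They show that the averaged dynamics of bosons at one $U\ne0$ determines the hopping up to a gauge, and the entire disorder distribution up to a uniform shift. Step 5 shows that unbounded occupation numbers are essential for this. The criteria in the following examples nevertheless hold for both bosons and fermions.

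\textit{Example 1:} We first consider a lattice with flux and a nonrandom potential. Condition (i) says that $\tau$ preserves $|T_{ij}|$ and sends each cycle of length $\ell$ with hopping product $z$ to one with product $(-1)^\ell z^*$.

For $\tau=\mathrm{id}$, the Fock-state dynamics is therefore independent of the sign of $U\neq0$ exactly when $v$ is constant, every even cycle has flux $0$ or $\pi$, and every odd cycle has flux $\pm\pi/2$. For uniform real hopping, one odd cycle excludes Eq.~(\ref{DS}) for every $\tau$. This proves, for all nonbipartite lattices and all $U\ne0$, the asymmetry seen numerically on a triangular ladder in Ref.~\cite{YSZ}. For the ladder of Ref.~\cite{Harvard2017} with flux other than $0$ or $\pi$, any admissible $\tau$ must reverse the orientation of the plaquettes, as the reflection used in Ref.~\cite{YSZ} does.

\textit{Example 2:} Next we consider the Anderson--Hubbard model, with independent and identically distributed $v_i$. We take $\tau=\mathrm{id}$ and a lattice of at least three sites that satisfies (i). Then Eq.~(\ref{DS}) holds at $U\neq0$ \emph{if and only if the distribution of $v_i$ is symmetric about its mean}.

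Sufficiency follows from (a). For necessity we use a two-particle test, which does not assume independence. Let sites $0$ and $2$ be neighbors of site $1$, and put $x=v_0-v_1$ and $y=v_2-v_1$. Start with one particle on each of $0$ and $2$, with opposite spins for fermions. To lowest order in $T$, the probability of finding both on site $1$ is
\begin{equation}\label{pair}
C\left|\int_0^t\!\!\int_0^t e^{-i[xs_1+ys_2-g\max(s_1,s_2)]}ds_1ds_2\right|^2 .
\end{equation}
Here $C=|T_{10}T_{12}|^2$ for fermions, and twice this for bosons.

Let $k$ be odd, and suppose that all moments of the potential differences of odd order below $k$ vanish. By (i), the part of the exact probability that is odd in $U$ is also odd in $v$. Each of its terms contains at least four factors of $T$ and one of $U$, and needs at least $k$ factors of $v$ to survive the average. The first possible term is thus of order $t^{k+5}$, and it comes from the part of Eq.~(\ref{pair}) that is linear in $g$.

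Write $2\max(s_1,s_2)=s_1+s_2+|s_1-s_2|$. The contribution of the absolute value is odd under reflection of all times about $t/2$, so it drops out. We obtain
\begin{equation}\label{test}
P_{+U}-P_{-U}=\frac{(-1)^{\frac{k-1}2}Cg}{k!}\,\E\Gamma_k\,t^{k+5}+O(t^{k+6}),
\end{equation}
where
\begin{equation}
\Gamma_k(x,y)=\big\langle(d_1+d_2)(xd_1+yd_2)^k\big\rangle .
\end{equation}
The bracket averages over independent $d_1$ and $d_2$, each with density $1-|d|$ on $[-1,1]$. They are the differences, in units of $t$, between the hopping times in the amplitude and in its conjugate.

If the distribution of $v_i$ is not symmetric, let $\mu_k$ be its first nonzero odd central moment, so that $k\ge3$. By independence, the hypothesis of the test holds and only the pure $k$th powers of the centered potentials contribute. Hence
\begin{equation}
\E\Gamma_k=\mu_k\big\langle d_1^{k+1}+d_2^{k+1}-(d_1+d_2)^{k+1}\big\rangle\ne0,
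\end{equation}
because all surviving cross terms in the bracket are negative. This proves the claim. For skewed disorder, $k=3$ and the asymmetry begins as $Cg\mu_3t^8/36$.

\textit{Example 3:} Finally we consider the infinite Aubry--Andr\'e chain, with nearest-neighbor hopping $-J$ and
\begin{equation}
v_i=\Delta\cos(2\pi\beta i+\theta),\qquad\Delta\ne0,\quad\beta\notin\mathbb Z .
\end{equation}
A measurement of the imbalance between even and odd sites~\cite{Munich2015} does not distinguish a chain from its translates by an even number of sites, or from its reflection $i\to-i$. We therefore replace $\theta$ by the random phase $\vartheta=\pm\theta+\gamma$. The two signs are equally likely, and $\gamma$ is uniform on the closure of $4\pi\beta\mathbb Z$ modulo $2\pi$. For rational $\beta$, let $q$ and $Q$ be the denominators of $\beta$ and $2\beta$ in lowest terms. For this ensemble, Eq.~(\ref{DS}) holds with $\tau=\mathrm{id}$ at $U\ne0$ if and only if
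\begin{equation}\label{AA}
\beta\text{ is irrational,}\quad\text{or }Q\text{ is even,}\quad\text{or }\cos Q\theta=0 .
\end{equation}

In each of these cases $\vartheta+\pi$ has the same distribution as $\vartheta$, so (a) applies. Conversely, let $Q$ be odd. Then $\E e^{im\vartheta}=0$ for $0<|m|<Q$, and $\E e^{\pm iQ\vartheta}=\cos Q\theta$. We can use Eq.~(\ref{test}) with $k=Q$, and
\begin{equation}
\E\Gamma_Q=2(\Delta/2)^Q\zeta^Q\cos(Q\theta)\,\Gamma_Q(\zeta^{-1}-1,\zeta-1),
\end{equation}
where $\zeta=e^{2\pi i\beta}$ and $\zeta^Q=\pm1$. It remains to show that the last factor is not zero.

Put $x=\zeta^{-1}-1$, $y=\zeta-1$ and $\rho=|x|$. Then $xy=-(x+y)=\rho^2$ and $|x-y|\le2$. For $Q=1$ we have $\Gamma_1=-\rho^2/6$. For $Q=3$ we have $\Gamma_3=\rho^4(7-4\rho^2)/60$, with $\rho^2=1$ or $3$. Neither vanishes.

For $Q\ge5$, set $n=Q+5$. We evaluate $\langle(xd_1+yd_2)^{Q+1}\rangle$ using $\langle u''(d)\rangle=u(1)+u(-1)-2u(0)$, and then apply $\partial_x+\partial_y$. At the above values of $x$ and $y$ this gives
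\begin{align}
\frac{n!\,\rho^4}{4\,Q!}\,\Gamma_Q={}&-(n-\rho^2)\rho^{2n-2}-n(x^{n-1}+y^{n-1})\nonumber\\
&-2(x^n+y^n)+(x-y)^n .\label{dominant}
\end{align}
The quantity $\Gamma_Q$ is a Laurent polynomial in $\zeta$ with rational coefficients. If it vanished at one primitive $q$th root of unity, it would vanish at all of them. We may thus choose the root with $\rho=2\cos(\pi/2Q)$ if $q=Q$, or with $\rho=2\cos(\pi/Q)$ if $q=2Q$. In both cases $1.6<\rho<2$ and $n\ge10$. The first term of Eq.~(\ref{dominant}) has modulus at least $(n-4)\rho^{2n-2}$. The other terms are bounded in total by
\begin{equation}
(2n+8)\rho^{n-1}+2^n<\Big(\frac{2n+8}{68}+1\Big)\rho^{2n-2},
\end{equation}
which is smaller. This proves the criterion (\ref{AA}).

The sufficiency of (\ref{AA}) also applies to one sample of fermions at finite density. Take any initial mixture of occupation configurations that is invariant under $i\to i+2$ and $i\to-i$, such as a charge-density wave. By the Lieb--Robinson bound~\cite{NSY}, the density $n_j(\theta,U)$ at a fixed time is the limit of its finite-chain values, uniformly in $\theta$. It is therefore continuous in $\theta$, and it satisfies
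\begin{equation}
\begin{gathered}
n_{j+2}(\theta,U)=n_j(\theta+4\pi\beta,U),\\
n_{-j}(\theta,U)=n_j(-\theta,U),\\
n_j(\theta,U)=n_j(\theta+\pi,-U).
\end{gathered}
\end{equation}
By Weyl's equidistribution theorem, or by periodicity for rational $\beta$, the mean density on each sublattice equals its average over $\vartheta$. Under condition (\ref{AA}) the imbalance is thus exactly even in $U$ at all times. For irrational $\beta$ this is true at every $\theta$.

Ref.~\cite{YSZ} treats rational $\beta$ and obtains the case of even $Q$ for a charge-density wave. Its statement that there is no dynamical symmetry for odd $q$ needs an exception for $\cos q\theta=0$. For instance, at $\theta=\pi/2$ the potential is odd under $i\to-i$. Ref.~\cite{YSZ} also accounts for the experiment~\cite{Munich2015} by replacing $\beta=532/738$ with $3/4$. The ratio $532/738$ itself has $Q=369$, which is odd. A term of the imbalance that is odd in $U$ then needs at least $369$ factors of $\Delta$, one of $U$ and two of $J$. The asymmetry at short times is therefore $O(t^{372})$, with no approximation of $\beta$.

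\textit{Concluding Remark.} For bosons, the dynamical symmetry of Fock states is equivalent to a statistical antiunitary symmetry of the single-particle Hamiltonian. For fermions the equivalence holds without disorder and in the two ensembles of Examples 2 and 3, but it fails for some correlated disorder. The sufficient condition is therefore independent of the particle statistics, while its converse is not. Our converse assumes Eq.~(\ref{DS}) for all Fock states, and it does not exclude a coincidence for one state and one observable. Random hopping amplitudes, and a classification of the exceptional fermionic ensembles, remain open.

\end{document}
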